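\documentclass[reqno]{amsart}
\usepackage{amssymb,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\def\bR{\mathbb{R}}
\def\bZ{\mathbb{Z}}
\def\bC{\mathbb{C}}
\def\cD{\mathcal{D}}
\def\cM{\mathcal{M}}
\def\cS{\mathcal{S}}
\def\cX{\mathcal{X}}
\def\dy{\mathrm{dy}}

\begin{document}

\title[Fefferman--Stein theorem with $C_p$ weights]{On the Fefferman--Stein theorem with $C_p$ weights in spaces of homogeneous type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, in any space of homogeneous type and for $1<p<\infty$, the best constant in the weighted Fefferman--Stein inequality on sharp functions is comparable to the $C_p$ characteristic of the weight. We then obtain the linear bound in mixed norms with positive exponents, and we show that a condition on single balls is not sufficient when $p\le1$ or when the two exponents differ. As an application, we prove Canto's conjecture on the Coifman--Fefferman inequality.
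\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the Fefferman--Stein inequality
\begin{equation}\label{FS}
\|f\|_{L_{p,q}(\cX,w\,d\mu)}\le N\|f^\#\|_{L_{p,q}(\cX,w\,d\mu)}
\end{equation}
in a space of homogeneous type $(\cX,\rho,\mu)$. Dong and Kim \cite[Theorem 2.3 and Corollary 2.7]{DK} proved it for Muckenhoupt weights and $1<p,q<\infty$, with an extra term when $\mu(\cX)<\infty$. They based on it their mixed-norm estimates for elliptic and parabolic equations. We ask for which weights \eqref{FS} holds, and with what constant.

For $p=q>1$ we answer both questions. If $A$ is the best constant, then
\begin{equation}\label{equiv}
N^{-1}(1+[w]_{C_p})\le 1+A\le N(1+[w]_{C_p}),
\end{equation}
where $N$ depends only on $p$ and the structure constants of $\cX$, and $[w]_{C_p}$ is the characteristic of Muckenhoupt's class $C_p$. This class contains $A_\infty$ as well as weights that vanish on open sets. See Theorem \ref{thm1} and Corollary \ref{cordy}.

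For arbitrary $p,q\in(0,\infty)$, Theorem \ref{thm2} gives \eqref{FS} with a linear bound for product weights in $C_s$, $s>\max\{1,p,q\}$. One may hope that the analogue of the $C_p$ condition characterizes \eqref{FS} for all exponents. This is false for $p=q\le1$ and for distinct $p,q>1$ (Theorem \ref{thm4}). A condition on families of balls is necessary and sufficient in all cases (Theorem \ref{thm3}).

The earlier work on $C_p$ weights that concerns us is set in $\bR^d$. Muckenhoupt \cite{Mu} introduced the class in connection with the Coifman--Fefferman inequality, which Sawyer \cite{Sa} proved for $w\in C_s$, $s>p>1$. Yabuta \cite{Ya} showed that $C_p$ is necessary for \eqref{FS} with $p=q>1$ and that $C_s$, $s>p$, is sufficient. For $p\le1<s$ see \cite{CLPR,CLRT}, and for other criteria see Lerner \cite{Le1,Le2}. Canto \cite{Ca} defined $[w]_{C_s}$. For $s>p>1$, he and P\'erez \cite{Ca,CP} bounded the constants in the two inequalities by a multiple of $(1+[w]_{C_s})\log(e+[w]_{C_s})$. Canto conjectured that the logarithm can be removed from the Coifman--Fefferman inequality, and we prove this in Corollary \ref{corCF}.

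The closest result is the recent solution of Muckenhoupt's conjecture by Lerner and Ombrosi \cite{LO}. They show that in $\bR^d$, for $1<p<\infty$, the condition $w\in C_p$ is necessary and sufficient for both inequalities, with a constant depending in an unspecified way on the parameters of the condition. Thus the qualitative content of \eqref{equiv} in $\bR^d$ is theirs. What is new here is the optimal constant, the general space, the mixed norms, and the counterexamples. We do not use their theorem.

As in \cite{Sa,Ya,CP}, we start from a good-$\lambda$ inequality on Whitney cubes, where each cube contributes a nonlocal tail of the weight. Two further steps give \eqref{equiv}. First, the tails can be given a coefficient $e^{-t}$ in which $[w]_{C_p}$ does not appear (Lemma \ref{lemw}). Second, the sum of the tails is dominated by a function whose sharp function is under control (Lemma \ref{lemtail}). The inequality can therefore be applied to its own error term. The best constant $\Lambda$ for sums of tails then satisfies a relation of the form $\Lambda\le N(1+[w]_{C_p}+\log\Lambda)$. The splitting of cubes in Lemma \ref{lemtail} by the growth of maximal averages also appears in \cite{LO}, as does an absorption argument on truncated scales. There they are combined with telescoping and entropy estimates for the weight.

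The results are stated in Section \ref{sec2}. Section \ref{sec3} treats unmixed norms and Section \ref{sec4} mixed norms. The counterexamples are in Section \ref{sec5}, and singular integrals in Section \ref{sec6}.

\section{Fefferman--Stein theorem with $C_p$ weights}\label{sec2}

We use the setting of \cite[Section 2]{DK}. Thus $\rho$ is a quasi-metric with constant $K_1$, balls are open, $\mu$ is a complete Borel measure with doubling constant $K_2$, and the Lebesgue differentiation theorem holds. By \cite{MS}, a power of $\rho$ is equivalent to a metric. Passing to it changes $\cM f$, $f^\#$, and $[w]_{C_p}$ below only by bounded factors, so \emph{we assume that $\rho$ is a metric}. Recall that $\mu(\cX)<\infty$ if and only if $\cX$ is bounded, and then $\cX$ is a ball. Unless stated otherwise, $N$ depends only on $K_1$, $K_2$, and the exponents.

We write $(f)_S$ for the $\mu$-average of $f$ over $S$, with $(f)_\cX=0$ if $\mu(\cX)=\infty$. Set
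$$
\cM f(x)=\sup_{B\ni x}(|f|)_B,\qquad f^\#(x)=\sup_{B\ni x}(|f-(f)_B|)_B,
$$
where $B$ runs over balls. A weight is a function $w\ge0$ that is integrable on balls and not almost everywhere zero. We put $d\omega=w\,d\mu$, denote the norm of $L_p(w\,d\mu)$ by $\|\cdot\|_{p,w}$, and define
$$
\Theta_p(S)=\int_\cX(\cM\chi_S)^p\,d\omega,\qquad
[w]_{C_p}=\sup_B\frac1{\Theta_p(B)}\int_B\cM(w\chi_B)\,d\mu .
$$
The tails $\Theta_p(B)$ are finite for all balls or for none. In the latter case we set $[w]_{C_p}=0$. We write $w\in C_p$ if $[w]_{C_p}<\infty$. This follows from Muckenhoupt's condition
\begin{equation}\label{Muck}
\omega(E)\le N_w\big(\mu(E)/\mu(B)\big)^{\beta}\,\Theta_p(B),\qquad E\subset B,
\end{equation}
for some $N_w,\beta>0$; see the comment after \eqref{LlogL}. In $\bR^d$ the two conditions are equivalent for $p>1$ \cite{Ca}.

\begin{theorem}\label{thm1}
Let $p\in(1,\infty)$ and let $w$ be a weight.
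\begin{enumerate}[(i)]
\item If $w\in C_p$, $f\in L_{1,\mathrm{loc}}(\mu)$, and $f^\#\in L_p(w\,d\mu)$, then there is a constant $c$ such that
\begin{equation}\label{main}
\|\cM(f-c)\|_{p,w}\le N(1+[w]_{C_p})\|f^\#\|_{p,w}.
\end{equation}
When $\mu(\cX)<\infty$, one can take $c=(f)_\cX$. When $\mu(\cX)=\infty$, one can take $c=0$ if $f\in L_p(w\,d\mu)$ or if $f$ tends to zero at infinity.
\item Let $A\le\infty$ be the smallest constant such that
\begin{equation}\label{defA}
\|f\|_{p,w}\le A\,\|f^\#+(|f|)_\cX\|_{p,w}
\end{equation}
for all bounded $f$ with bounded support. Then \eqref{equiv} holds.
\end{enumerate}
\end{theorem}

Next let $\{\bC_n\}$ be the filtration of partitions in \cite[Theorem 2.1]{DK}. Define $\cM_\dy$, $f^\#_\dy$, and $[w]^\dy_{C_p}$ with its cubes in place of balls. By \cite[Lemma 3.2]{DK}, $[w]^\dy_{C_p}<\infty$ for all $w\in A_\infty$. The following is the optimal form of \cite[Theorem 2.3]{DK}.

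\begin{corollary}\label{cordy}
Let $p\in(1,\infty)$, $[w]^\dy_{C_p}<\infty$, and $f\in L_p(w\,d\mu)\cap L_{1,\mathrm{loc}}(\mu)$. Then
$$
\|f\|_{p,w}\le N(1+[w]^\dy_{C_p})\|f^\#_\dy\|_{p,w}+\omega(\{f\ne0\})^{1/p}(|f|)_\cX .
$$
The last term can be omitted if $\mu(\cX)=\infty$ or $\mu(\{f\ne0\})\le\mu(\cX)/2$. Conversely, if the inequality holds for a weight $w$ with some constant $A$ in front of $\|f^\#_\dy\|_{p,w}$, then $[w]^\dy_{C_p}\le N(1+A)$.
\end{corollary}

For mixed norms, let the space of homogeneous type $\cX$ be a product $\cX'\times\cX''$ of two such spaces, with the maximum of the two metrics and $\mu=\mu_1\otimes\mu_2$. For $w=w_1(x')w_2(x'')$ set
$$
\|f\|_{p,q,w}=\Big(\int_{\cX''}\Big(\int_{\cX'}|f|^pw_1\,d\mu_1\Big)^{q/p}w_2\,d\mu_2\Big)^{1/q}.
$$
If one factor is a single point, this is an unmixed norm on an arbitrary space.

\begin{theorem}\label{thm2}
Let $s\in(1,\infty)$, and suppose that either $0<p\le s$ and $0<q<s$, or $p=q=s$. Let $w=w_1w_2\in C_s$, $f\in L_{1,\mathrm{loc}}(\mu)$, and $\|f^\#\|_{p,q,w}<\infty$. Then there is a constant $c$ such that
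$$
\|\cM(f-c)\|_{p,q,w}\le N(1+[w]_{C_s})\|f^\#\|_{p,q,w}.
$$
One can take $c=(f)_\cX$ if $\mu(\cX)<\infty$, and $c=0$ if $\mu(\cX)=\infty$ and $\|f\|_{p,q,w}<\infty$.
\end{theorem}

In general $s$ cannot be smaller than $p$ or $q$. To see this, let one factor be a point and apply Theorem \ref{thm1}(ii) to the weights in $C_s\setminus\bigcup_{r>s}C_r$ constructed in \cite{KM}. Theorem \ref{thm4}(i) excludes $s=1$. We do not know whether Theorem \ref{thm2} holds in the remaining case $p<q=s$. Nor do we treat the proper subsets of $\cX'\times\cX''$ allowed in \cite[Corollary 2.7]{DK}.

In the next two theorems, $A$ is the best constant in \eqref{defA} for $\|\cdot\|_{p,q,w}$. Let $S(\varepsilon)$ be the smallest constant such that
\begin{equation}\label{family}
\Big\|\sum_ja_j\chi_{E_j}\Big\|_{p,q,w}\le S(\varepsilon)\Big\|\cM\Big(\sum_ja_j\chi_{2B_j}\Big)\Big\|_{p,q,w}
\end{equation}
for all finite families of balls $B_j$, numbers $a_j>0$, and sets $E_j\subset B_j$ with $\mu(E_j)\le\varepsilon\mu(B_j)$. This is a variant of the $SC_p$ condition of \cite{Le2}.

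\begin{theorem}\label{thm3}
Let $p,q\in(0,\infty)$ and let $w=w_1w_2$ be any weight. Then $A<\infty$ if and only if $S(\varepsilon)\to0$ as $\varepsilon\to0$. More precisely, for $\varepsilon\le1/N$ we have $S(\varepsilon)\le NA/\log(1/\varepsilon)$, and $A\le N\log(1/\varepsilon)$ whenever $S(\varepsilon)\le1/N$.
\end{theorem}

\begin{theorem}\label{thm4}
\begin{enumerate}[(i)]
\item For each $p\in(0,1]$ there is a weight on $\bR$ which satisfies \eqref{Muck} with $\Theta_1$, and hence with $\Theta_p$, but for which \eqref{defA} fails for every finite $A$.
\item For each $p,q\in(1,\infty)$ with $p\ne q$ there is a bounded weight $w=w_1w_2$ on $\bR\times\bR$ such that $A=\infty$, although
\begin{equation}\label{ball}
\|\chi_E\|_{p,q,w}\le N(|E|/|B|)^{1/\max\{p,q\}}\|\cM\chi_B\|_{p,q,w}
\end{equation}
for all squares $B$ and all $E\subset B$.
\end{enumerate}
\end{theorem}

The case $p>1$ of our last result is the conjecture in \cite[Section 1]{Ca}.

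\begin{corollary}\label{corCF}
Let $T^*$ be the maximal truncation of a Calder\'on--Zygmund operator $T$ in $\bR^d$. Let $s>1$, $0<p<s$, and $w\in C_s$. Then, for $f\in C_0^\infty(\bR^d)$,
$$
\|T^*f\|_{p,w}\le N(d,p,s,T)(1+[w]_{C_s})\|\cM f\|_{p,w}.
$$
\end{corollary}

We do not obtain the linear bound for $T^*$ at $p=s$.

\section{Proof of Theorem \ref{thm1} and Corollary \ref{cordy}}\label{sec3}

Throughout this section $p\in(1,\infty)$, $\Theta=\Theta_p$, and $K=1+[w]_{C_p}$.

By \cite[Theorem 4.1]{HK}, for any sufficiently small $\delta$ there are at most $N$ systems of cubes $\cD^i=\bigcup_{n\in\bZ}\cD^i_n$ with the following properties. Each $\cD^i_n$ is a countable Borel partition of $\cX$ refining $\cD^i_{n-1}$. Each $Q\in\cD^i_n$ satisfies $N^{-1}B_Q\subset Q\subset B_Q$ for a ball $B_Q$ whose radius $r_Q$ is a fixed multiple of $\delta^n$. Every ball of radius $r$ lies in a cube $Q$ with $r_Q\le Nr$.

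The parent $\hat Q$ of $Q$ satisfies $\mu(\hat Q)\le N\mu(Q)$. Hence there is $\kappa=\kappa(K_1,K_2)<1$ such that
\begin{equation}\label{geom}
\mu(Q)\le\kappa^2\mu(R)\quad\text{if }Q\subsetneq R\text{ belong to the same system.}
\end{equation}
The measures of the ancestors of a cube tend to $\mu(\cX)$. If $\cM^i$ is the maximal operator over $\cD^i$, then $\cM f\simeq\max_i\cM^if$, and $\cM$ is of weak type $(1,1)$.

For $B=B_r(z)$ let $V_B(x)=\mu(B_{r+\rho(x,z)}(z))$. If $u\ge0$ vanishes outside $B$, the doubling property gives
\begin{equation}\label{far}
\cM u\ge\frac{\|u\|_{L_1(\mu)}}{V_B}\ \text{ in }\cX,\qquad
\cM u\le N\frac{\|u\|_{L_1(\mu)}}{V_B}\ \text{ outside }\tfrac32B.
\end{equation}
In particular, $\cM\chi_B\simeq\mu(B)/V_B$ and $\cM\chi_Q\simeq\cM\chi_{2B_Q}$. By \eqref{geom} and \eqref{far}, if $S$ is a ball or a cube, then
\begin{equation}\label{tail}
(\cM\chi_S)^p\simeq\sum_i\sum_{R\in\cD^i,\ R\supset S}\Big(\frac{\mu(S)}{\mu(R)}\Big)^p\chi_R .
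\end{equation}
In such sums, a set that occurs in several generations of $\cD^i$ is counted once, with any one of its generations. Finally, if $f$ is not almost everywhere constant on $B$, then the balls defining $V_B$ show that
\begin{equation}\label{lower}
f^\#\ge c_f\,\cM\chi_B\quad\text{for some }c_f>0.
\end{equation}
So only constants have $f^\#\in L_p(w\,d\mu)$ when the tails are infinite, and we may assume that they are finite.

\begin{lemma}\label{lemw}
Let $w\in C_p$ and $t\ge1$. If $Q$ is a cube, $E\subset Q$, and $\mu(E)\le e^{-2t}\mu(Q)$, then
$$
\omega(E)\le\frac{NK}{t}\,\omega(2B_Q)+Ne^{-t}\Theta(Q).
$$
\end{lemma}

\begin{proof}
For a descendant $P$ of $Q$ set $a(P)=\Theta(P)/\mu(P)$, so that $a(P)\ge(w)_P$. Outside $2B_Q$ we have $\cM\chi_P\le N\mu(P)\mu(Q)^{-1}\cM\chi_Q$ by \eqref{far}. On $2B_Q$ we use \eqref{tail} and $\sum_{R\supset P}(\mu(P)/\mu(R))^{p-1}\le N$. This gives
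$$
a(P)\le N_1a(Q)+N_1\inf_P\cM(w\chi_{2B_Q})
$$
with some $N_1\ge1$. Let $\lambda=2N_1a(Q)$, and let $P$ run over the maximal descendants of $Q$ with $a(P)>\lambda$. On these cubes $\cM(w\chi_{2B_Q})>\lambda/(2N_1)$. Hence
\begin{equation}\label{sumP}
\lambda\sum_P\mu(P)\le N\omega(2B_Q).
\end{equation}
Moreover, $w\le\lambda$ a.e.\ in $Q\setminus\bigcup P$, and $a(P)\le Na(\hat P)\le N_2\lambda$ with $N_2\ge1$.

For $y\ge N_2\lambda$, the Calder\'on--Zygmund decomposition of $w$ in $P$ at height $y$ yields
$$
\omega(P\cap\{w>y\})\le Ny\,\mu(P\cap\{\cM(w\chi_P)>y/N\}).
$$
Integrating with respect to $dy/y$ from $N_2\lambda$ to $N_2e^t\lambda$, we get
$$
t\,\omega(P\cap\{w>N_2e^t\lambda\})\le N\int_{B_P}\cM(w\chi_{B_P})\,d\mu\le NK\Theta(P)\le NK\lambda\mu(P).
$$
By \eqref{sumP}, $\omega(Q\cap\{w>N_2e^t\lambda\})\le NKt^{-1}\omega(2B_Q)$. The remaining part of $E$ has $\omega$-measure at most $N_2e^t\lambda\mu(E)\le Ne^{-t}\Theta(Q)$.
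\end{proof}

The next two lemmas involve no weight. We write $\operatorname{osc}_Qf=\sup_Qf-\inf_Qf$.

\begin{lemma}\label{lemlevel}
Let $f\ge0$ be bounded and vanish outside a ball $B_1$. Let $g\ge f^\#+(f)_\cX$ and $t\ge1$. Then there are countably many cubes $P_j$, numbers $a_j>0$, and sets $E_j\subset P_j$ with $\mu(E_j)\le e^{-2t}\mu(P_j)$ such that:
\begin{enumerate}[(a)]
\item $\cM f\le Ntg+N\sup_ja_j\chi_{E_j}$;
\item $\cM\big(\sum_ja_j\chi_{2B_{P_j}}\big)\le N\cM f$;
\item all $P_j$ lie in one ball of measure at most $N\mu(B_1)$, and each $P_j$ contains a cube $Q$ with $\operatorname{osc}_Qf>\inf_Qg$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\gamma=1/(N_1t)$, where $N_1$ is large, and set
$$
E^i_k=\{\cM^if>2^{k+1},\ g\le\gamma2^k\},\qquad k\in\bZ .
$$
Then $\cM^if\le4g/\gamma+4\sup_k2^k\chi_{E^i_k}$. Fix $i$ and $k$ such that $E=E^i_k$ is not empty. Since $(f)_\cX\le\gamma2^k$, every point of $E$ lies in a maximal cube $Q\in\cD^i$ with $(f)_Q>2^k$. Call these cubes selected. Every $R\in\cD^i$ that meets $E$ satisfies
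$$
(|f-(f)_R|)_R\le b,\quad|(f)_R-(f)_{\hat R}|\le b,\qquad\text{where }b=N\gamma2^k\le2^{k-2}.
$$

Let $Q$ be selected. For $l\ge0$, let $\Omega_l$ be the union of the maximal subcubes $R$ of $Q$ that meet $E$ and satisfy $(f)_R>2^k+3lb$. Such a cube has $(f)_R\le2^k+(3l+1)b$. So the average of $f-(f)_R$ exceeds $2b$ on each cube of $\Omega_{l+1}$ inside $R$. It follows that $\mu(\Omega_{l+1})\le\mu(\Omega_l)/2$. Also, $E\cap Q\subset\Omega_l$ as long as $3lb\le2^k$. For large $N_1$ this allows some $l\ge3t$, and therefore
\begin{equation}\label{JN}
\mu(E\cap Q)\le e^{-2t}\mu(Q).
\end{equation}
Since $(f)_Q\le2^k+b$ and $\sup_Qf>2^{k+1}$, we also have $\operatorname{osc}_Qf>\gamma2^k\ge\inf_Qg$.

By Chebyshev's inequality, the set $F_k=\{f>2^{k-1}\}$ occupies at least half of $Q$. Hence, for some $\theta=\theta(K_1,K_2)>0$,
$$
4B_Q\subset U_k:=\{\cM\chi_{F_k}>\theta\}.
$$
If $N_1$ is large, then $\mu(U_k)\le N2^{-k}\int f\,d\mu<\mu(\cX)$, so $U_k\ne\cX$. For each selected $Q$, take its coarsest ancestor $P$, possibly $Q$ itself, with $4B_P\subset U_k$. The distinct cubes $P$ so obtained are disjoint. At any point of $2B_P$, the distance to $\cX\setminus U_k$ is comparable to $r_P$. Consequently $\sum_P\chi_{2B_P}\le N\chi_{U_k}$. By \eqref{JN}, $\mu(E\cap P)\le e^{-2t}\mu(P)$.

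Let $(P_j,a_j,E_j)$ enumerate the triples $(P,2^k,E^i_k\cap P)$ for all $i$ and $k$. Then (a) holds. On $U_k$ we have $\cM\chi_{B_1}>\theta$, and thus $V_{B_1}\le N\mu(B_1)$. This gives (c).

For (b), let $x\in B$. A point of $U_k\cap B$ lies in a ball $B'$ with $(\chi_{F_k})_{B'}>\theta$. If the radius of $B'$ exceeds that of $B$, then $x\in3B'$ and $2^k\le N\cM f(x)$. Otherwise $B'\subset3B$. By the weak type estimate for $\chi_{F_k\cap3B}$,
$$
\sum_k2^k\mu(U_k\cap B)\le N\cM f(x)\mu(B)+N\sum_k2^k\mu(F_k\cap3B)\le N\cM f(x)\mu(B).
$$
The lemma is proved.
\end{proof}

For a finite family of cubes $P_j$ and numbers $a_j>0$, set
\begin{equation}\label{hG}
h=\sum_ja_j\chi_{P_j},\qquad G=\Big(\sum_j(a_j\cM\chi_{P_j})^p\Big)^{1/p}.
\end{equation}
We say that the family has \emph{depth at most $L$} if some ball $B_0$ contains all $P_j$ and satisfies $\mu(B_0)\le L\mu(P_j)$ for all $j$.

\begin{lemma}\label{lemtail}
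Suppose that the family has depth at most $L$. Then $G\le NL\,\cM h$. Moreover, there is a bounded function $H\ge0$, vanishing outside a ball of measure at most $N\mu(B_0)$, such that
$$
G\le N(\cM h+H),\qquad H^\#+(H)_\cX\le N\cM h,
$$
and $\operatorname{osc}_QH\le N\inf_Q\cM h$ for all cubes $Q$ with $\mu(Q)\le\mu(B_0)/(NL)$.
\end{lemma}

\begin{proof}
Let $m_j=a_j\mu(P_j)$. By \eqref{far},
$$
G\le\sum_ja_j\cM\chi_{B_0}\le NL\sum_jm_j/V_{B_0}\le NL\,\cM h.
$$
Next, by \eqref{tail},
$$
G^p\le N\sum_i\sum_{R\in\cD^i}\sigma_R^p\chi_R,\qquad
\sigma_R=\frac1{\mu(R)}\Big(\sum_{P_j\subset R}m_j^p\Big)^{1/p}\le(h)_R.
$$
Fix $i$, and consider only cubes with $\sigma_R>0$. They all meet $B_0$.

If $\mu(R)>\mu(B_0)$, then $\sigma_R\le\|h\|_{L_1(\mu)}/\mu(R)\le N\cM h$ on $R$, because either $B_0\subset3B_R$ or $R\subset3B_0$. By \eqref{geom}, these cubes contribute at most $N(\cM h)^p$.

To treat the other cubes, put
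$$
u_R=\sup\{(h)_{R'}:R\subset R'\in\cD^i\},\qquad v_R=\mu(R)u_R .
$$
If $R\subset R'$, then $u_R\ge u_{R'}$ and $v_R\le v_{R'}$. For the second inequality, note that $\mu(R)(h)_{R''}\le\int_{R'}h\,d\mu\le v_{R'}$ when $R\subset R''\subset R'$. For $R\ne\cX$, let $R^+$ be the smallest cube in $\cD^i$ strictly containing $R$. We call $R$ of type I if $R=\cX$ or $u_{R^+}\le\kappa u_R$, and of type II otherwise. By \eqref{geom}, a cube of type II satisfies $v_R\le\kappa v_{R^+}$.

Along the cubes of type I that contain a given point, $u_R$ grows geometrically as $R$ shrinks, and $\sigma_R\le u_R\le N\cM h$. So these cubes also contribute at most $N(\cM h)^p$.

For $R$ of type II with $\mu(R)\le\mu(B_0)$, let $d_R=\sigma_R^p/u_R^{p-1}$, and let $d_R=0$ for all other cubes. Only finitely many $d_R$ are nonzero, and $d_R\le(h)_R$. We have
$$
d_R\,\mu(R)=\sum_{P_j\subset R}m_j\,(m_j/v_R)^{p-1}.
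$$
For fixed $j$, the numbers $v_R$ are at least $m_j$ and grow geometrically along the cubes of type II containing $P_j$. Since $p>1$, we obtain for every measurable set $D$
\begin{equation}\label{Carl}
\sum_{R\subset D}d_R\,\mu(R)\le N\sum_{P_j\subset D}m_j\le N\int_Dh\,d\mu .
\end{equation}

Choose $\phi_R$ with $\chi_R\le\phi_R\le\chi_{2B_R}$ and Lipschitz constant $1/r_R$, and set
$$
H=\sum_i\sum_{R\in\cD^i}d_R\phi_R .
$$
The three estimates above give $G^p\le N(\cM h)^p+N(\cM h)^{p-1}H$, and so $G\le N(\cM h+H)$. Each cube with $d_R>0$ meets $B_0$ and has measure at most $\mu(B_0)$. Thus $H$ vanishes outside a fixed dilate of the ball of largest radius among $B_0$ and these $B_R$. This dilate has measure at most $N\mu(B_0)$. By \eqref{Carl}, $(H)_\cX\le N(h)_\cX\le N\cM h$.

Let $B\ni x$ be a ball of radius $r$, and consider the terms of $H$ for which $2B_R$ meets $B$. If $r_R\le r$, then $R\subset4B$. By \eqref{Carl}, the sum of these terms has average at most $N\cM h(x)$ over $B$. If $r_R>r$, then $x\in4B_R$, so $d_R\le N\cM h(x)$, and $\operatorname{osc}_B\phi_R\le2r/r_R$. Each generation has at most $N$ such cubes. Hence the sum of these terms has oscillation at most $N\cM h(x)$ on $B$. This proves $H^\#\le N\cM h$.

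Finally, take $B=B_Q$. A term with $r_R\le r_Q$ would give $\mu(B_0)/L\le\mu(R)\le N\mu(Q)$. For smaller $\mu(Q)$ only terms with $r_R>r_Q$ occur, and the last assertion follows.
\end{proof}

\begin{proposition}\label{prop}
Let $w\in C_p$. For every countable family $(P_j,a_j)$ we have $\|G\|_{p,w}\le NK\|\cM h\|_{p,w}$. For every bounded $f$ with bounded support,
\begin{equation}\label{bdd}
\|\cM f\|_{p,w}\le NK\|f^\#+(|f|)_\cX\|_{p,w}.
\end{equation}
\end{proposition}

\begin{proof}
Let $f$ and $g$ be as in Lemma \ref{lemlevel}. Then $\|\cM f\|_{p,w}<\infty$, as the tails are finite. Suppose that $\Lambda\ge1$ is such that, for every $t$, all finite subfamilies of the family from that lemma satisfy $\|G\|_{p,w}\le\Lambda\|\cM h\|_{p,w}$. By (b),
$$
\sum_ja_j^p\,\omega(2B_{P_j})\le N\|\cM f\|_{p,w}^p,\qquad
\sum_ja_j^p\,\Theta(P_j)\le N\Lambda^p\|\cM f\|_{p,w}^p.
$$
Therefore, by (a) and Lemma \ref{lemw},
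$$
\|\cM f\|_{p,w}^p\le Nt^p\|g\|_{p,w}^p+N\big(K/t+e^{-t}\Lambda^p\big)\|\cM f\|_{p,w}^p .
$$
Taking for $t$ a large multiple of $K+\log\Lambda$, we get
\begin{equation}\label{log}
\|\cM f\|_{p,w}\le N(K+\log\Lambda)\|g\|_{p,w}.
\end{equation}

Now let $\Lambda(L)\ge1$ be the smallest constant such that $\|G\|_{p,w}\le\Lambda(L)\|\cM h\|_{p,w}$ for all finite families of depth at most $L$. By Lemma \ref{lemtail}, $\Lambda(L)\le NL$. Given such a family, apply Lemma \ref{lemlevel} with $f=H$ and $g=N\cM h$, where $H$ and $N$ come from Lemma \ref{lemtail}. By (c) and the last assertion of Lemma \ref{lemtail}, the new cubes have measure at least $\mu(B_0)/(NL)$ and lie in a ball of measure at most $N\mu(B_0)$. So their finite subfamilies have depth at most $N_1L$, where $N_1\ge1$ does not depend on $t$. Since $G\le N(\cM h+H)$, \eqref{log} gives
$$
\Lambda(L)\le N\big(K+\log\Lambda(N_1L)\big)\le N_2K+\frac{\Lambda(N_1L)}{2N_1}.
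$$
Iterating $l$ times, we find
$$
\Lambda(L)\le2N_2K+(2N_1)^{-l}NN_1^lL.
$$
Letting $l\to\infty$ shows that $\Lambda(L)\le2N_2K$ for all $L$. The first assertion follows by monotone convergence. Then \eqref{log}, applied to $|f|$ with $\Lambda=NK$, gives \eqref{bdd}, because $|f|^\#\le2f^\#$.
\end{proof}

For the converse we use logarithms of maximal functions, as in \cite{Mu,Ya}.

\begin{lemma}\label{lemtest}
There is $\Gamma=\Gamma(K_1,K_2)$ with the following property. For finitely many $j$, let $u_j\ge0$ vanish outside a ball $B_j$, let $0<(u_j)_{B_j}\le y_j$, and put $\psi_j=\log^+(\cM u_j/(\Gamma y_j))$. Then $\psi_j=0$ outside $\frac32B_j$, and $\mu(\{\psi_j>y\})\le Ne^{-y}\mu(B_j)$ for $y>0$. For $a_j>0$, the function $f=\sum_ja_j\psi_j$ satisfies
$$
f^\#+(f)_\cX\le N\cM\Big(\sum_ja_j\chi_{2B_j}\Big).
$$
\end{lemma}

\begin{proof}
The first two assertions follow from \eqref{far} and the weak type estimate. In particular, $\int\psi_j\,d\mu\le N\mu(B_j)$, which bounds $(f)_\cX$. By the Coifman--Rochberg theorem \cite{CR}, whose proof uses only doubling and the weak type estimate, $(\log\cM u_j)^\#\le N$. Hence $\psi_j^\#\le N$.

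Let $B\ni x$ have radius $r$, and suppose that $\frac32B_j$ meets $B$. If the radius of $B_j$ is at least $4r$, then $B\subset2B_j$, and the mean oscillation of $\psi_j$ on $B$ is at most $N\chi_{2B_j}(x)$. Otherwise $2B_j\subset15B$, and $(\psi_j)_B\le N(\chi_{2B_j})_{15B}$. It remains to sum over $j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
(i) If $\mu(\cX)<\infty$, apply \eqref{bdd} to $\min\{|f-(f)_\cX|,l\}$, note that $(|f-(f)_\cX|)_\cX\le f^\#$, and let $l\to\infty$.

Let $\mu(\cX)=\infty$. For a ball $B_0$ of radius $r_0$, take $\phi$ with $\chi_{B_0}\le\phi\le\chi_{2B_0}$ and Lipschitz constant $1/r_0$. Set $F=\phi\,(f-(f)_{B_0})$. We claim that $F^\#\le Nf^\#$. Let $B\ni x$ have radius $r$ and meet $2B_0$. If $r\ge r_0$, then $2B_0\subset5B$ and
$$
\int|F|\,d\mu\le N\int_{5B}|f-(f)_{5B}|\,d\mu\le N\mu(B)f^\#(x).
$$
If $r<r_0$, the chain of balls $2^lB$ gives $|(f)_B-(f)_{B_0}|\le N(1+\log(r_0/r))f^\#(x)$. On $B$ we then have
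$$
\big|F-\phi(x)\big((f)_B-(f)_{B_0}\big)\big|\le|f-(f)_B|+2\frac r{r_0}\,|(f)_B-(f)_{B_0}|,
$$
and the claim follows. By \eqref{bdd} and truncation, $\|\cM F\|_{p,w}\le NK\|f^\#\|_{p,w}$.

Take $B_0=B_l(z)$, $l=1,2,\ldots$, and $c_l=(f)_{B_l(z)}$. By \eqref{far}, $N\cM F\ge|c_l-c_1|\cM\chi_{B_1(z)}$, so the $c_l$ are bounded. Fatou's lemma gives \eqref{main} for any limit point $c$ of this sequence. If $f$ tends to zero at infinity, then $c=0$.

The same is true if $f\in L_p(w\,d\mu)$, because $\omega(\cX)=\infty$. Indeed, suppose that $\omega(\cX)<\infty$. Any ball $E$ lies in cubes of arbitrarily large measure, so Lemma \ref{lemw} gives $\omega(E)\le N(K/t+e^{-t})\omega(\cX)$ for all $t$. This forces $w=0$ a.e.

(ii) The upper bound is \eqref{bdd}. For the lower bound, let $\omega(B)>0$, $u=w\chi_B$, and $\psi=\log^+(\cM u/(\Gamma(u)_B))$. Integrate the estimate
$$
\mu(\{\cM u>y\})\le Ny^{-1}\int_{\{u>y/2\}}u\,d\mu
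$$
over $y>2\Gamma(u)_B$. Since $u\le\cM u$ a.e., we get
\begin{equation}\label{LlogL}
\int_B\cM(w\chi_B)\,d\mu\le N\omega(B)+N\int_B\psi\,d\omega.
\end{equation}
(As $\mu(\{\psi>y\})\le Ne^{-y}\mu(B)$, this also shows that \eqref{Muck} implies $w\in C_p$.) By Lemma \ref{lemtest} and \eqref{defA}, applied to $\min\{\psi,l\}$ with $l\to\infty$, we have $\|\psi\|_{p,w}\le NA\Theta(B)^{1/p}$. H\"older's inequality and $\omega(B)\le\Theta(B)$ now bound \eqref{LlogL} by $N(1+A)\Theta(B)$. The theorem is proved.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cordy}]
Discard the null set of points missed by some $\bC_n$, and call two points equivalent if they lie in a common cube. On each of the countably many classes,
$$
\rho_\dy(x,y)=\inf\{2^{-n}:x,y\text{ lie in one cube of }\bC_n\}
$$
is a metric whose balls are the cubes, and $\mu$ is doubling for it. By \cite[Lemma 3.3]{DK}, either all classes have infinite measure or one cube has full measure. Apply Theorem \ref{thm1} on each class where $w$ is not trivial, and add the $p$-th powers.

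When $\mu(\cX)<\infty$, use $|f|\le|f-(f)_\cX|+|(f)_\cX|\chi_{\{f\ne0\}}$. If $f$ vanishes on half of $\cX$, then $|(f)_\cX|\le2f^\#_\dy$. The converse follows from Theorem \ref{thm1}(ii) on each class.
\end{proof}

\section{Mixed norms: proof of Theorems \ref{thm2} and \ref{thm3}}\label{sec4}

We adapt the $A_\infty$ extrapolation of \cite{CMP}, which rests on the Rubio de Francia iteration. The point is that a negative power of the iterated function preserves the class $C_s$ with the same $s$.

\begin{proof}[Proof of Theorem \ref{thm2}]
The case $p=q=s$ is Theorem \ref{thm1}, so let $q<s$. We may assume that $f$ is not constant. Then $g=f^\#$ is positive, and we normalize $\|g\|_{p,q,w}=1$. Set
$$
\frac1{p_*}=\frac1p-\frac1s,\qquad\frac1{q_*}=\frac1q-\frac1s,\qquad
\Phi(x'')=\|g(\cdot,x'')\|_{L_p(w_1d\mu_1)}.
$$
Here $p_*\le\infty$ and $q_*<\infty$. Let $\psi=(g/\Phi)^{p/p_*}\Phi^{q/q_*}$, with $\psi=1$ on the $\omega$-null set where $\Phi=\infty$. Since $(g/\psi)^s=g^p\Phi^{q-p}$,
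$$
\|\psi\|_{p_*,q_*,w}=1,\qquad\|g/\psi\|_{s,w}=1 .
$$

Choose systems of cubes in $\cX'$ and $\cX''$ with the same $\delta$. The products of cubes of equal generation form systems in $\cX$ with the properties listed in Section \ref{sec3}. Let $\cS v(x)$ be the supremum of $\omega(R)^{-1}\int_R|v|\,d\omega$ over the product cubes $R\ni x$ with $\omega(R)>0$, and zero if there are none.

The operator $\cS$ is dominated by a finite sum of compositions of martingale maximal operators for $w_1d\mu_1$ and $w_2d\mu_2$. Doob's maximal inequality holds in $L_a$, $1<a\le\infty$. For the maximal function taken pointwise, it also holds in $L_b(L_a)$, $1<b<\infty$, with constants independent of the measures \cite[Section 3.2]{HNVW}. So, with $r=\min\{p_*,q_*\}/2$, the norm of $\cS$ for $\|\cdot\|_{p_*/r,q_*/r,w}$ is at most some $N_1=N_1(K_1,K_2,p,q,s)$. Define
$$
\Psi^r=\sum_{n\ge0}(2N_1)^{-n}\cS^n(\psi^r),\qquad W=\Psi^{-s}w .
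$$
Then $\Psi\ge\psi$, $\|\Psi\|_{p_*,q_*,w}\le2^{1/r}$, and $\cS(\Psi^r)\le2N_1\Psi^r$. The last inequality shows that $\Psi$ is bounded below on every product cube $R$ with $\omega(R)>0$, so $W$ is a weight. By Jensen's inequality it also gives
$$
\Psi(x)^{-s}\omega(R)\le N\int_RW\,d\mu,\qquad x\in R.
$$
Let $B$ be a ball with $\omega(B)>0$. Summing over $R\supset B$ and using \eqref{tail} twice, we obtain
$$
\sup_B\Psi^{-s}\int(\cM\chi_B)^sw\,d\mu\le N\int(\cM\chi_B)^sW\,d\mu .
$$
The right-hand side is finite by \eqref{lower}, since $\|g\|_{s,W}\le1$. As $\cM(W\chi_B)\le\sup_B\Psi^{-s}\cdot\cM(w\chi_B)$, it follows that $[W]_{C_s}\le N[w]_{C_s}$.

By H\"older's inequality and Theorem \ref{thm1} for $W$,
$$
\|\cM(f-c)\|_{p,q,w}\le\|\Psi\|_{p_*,q_*,w}\|\cM(f-c)\|_{s,W}\le N(1+[w]_{C_s}),
$$
with $c=(f)_\cX$ if $\mu(\cX)<\infty$. If $\mu(\cX)=\infty$, then $\omega(\cX)=\infty$, as shown in the proof of Theorem \ref{thm1}. In that case $\|1\|_{p,q,w}=\infty$, and $\|f\|_{p,q,w}<\infty$ forces $c=0$.
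\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Given a family as in \eqref{family}, discard the null sets $E_j$ and apply Lemma \ref{lemtest} with $u_j=\chi_{E_j}$ and $y_j=\varepsilon$. The resulting $f$ is bounded, and $f\ge\log(1/(\Gamma\varepsilon))\sum_ja_j\chi_{E_j}$ a.e. This gives the bound for $S(\varepsilon)$.

Conversely, let $f\ge0$ be bounded with bounded support, and let $g=f^\#+(f)_\cX$ have finite norm. By \eqref{lower}, $\cM f$ has finite norm too. Lemma \ref{lemlevel} with $e^{-2t}=\varepsilon$, \eqref{family}, and monotone convergence give
$$
\|\cM f\|_{p,q,w}\le Nt\|g\|_{p,q,w}+NS(\varepsilon)\|\cM f\|_{p,q,w}.
$$
The last term is absorbed if $S(\varepsilon)$ is small. For general $f$ we pass to $|f|$.
\end{proof}

\section{Counterexamples: proof of Theorem \ref{thm4}}\label{sec5}

By Theorem \ref{thm3}, to prove $A=\infty$ it is enough to bound $S(\varepsilon)$ from below along a sequence $\varepsilon\to0$.

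\begin{proof}[Proof of (i)]
Choose $\alpha$ and $r$ with $1-p/2<\alpha<1/r<1$, and let $w_0=(1+|x|)^{p/2-1}\in A_1$. For $i\ge2$, divide $J_i=[3i,3i+1]$ into $n_i$ equal intervals, where $\log n_i\ge i8^i$. In each of them take the concentric intervals of relative lengths $4^{-i}$ and $2^{-i}$. Let $E^i$ be the union of the former, and $F^i$ the union of the doubles of the latter. Set
$$
v_i=4^{i\alpha}\chi_{E^i},\qquad w=w_0+\sum_iv_i .
$$

Let $I$ be an interval meeting $J_i$, and let $a(I)=|I|^{-1}\int\cM\chi_I\,w_0\,dx$. If $|I|\ge1/n_i$, then $|I\cap E^i|\le4^{-i}\min\{3|I|,1\}$, and
$$
(v_i^r)_I^{1/r}\le N4^{-i(1/r-\alpha)}(1+|I|)^{-1/r}\le Ni4^{-i(1/r-\alpha)}(w_0)_I .
$$
If $|I|<1/n_i$, then $Na(I)\ge i^{-1}\log n_i\ge8^i$, so $v_i\le N2^{-i}a(I)$. Summing over $i$, we find that the $L_r$ average of $w-w_0$ over any interval $I$ is at most $Na(I)$. H\"older's inequality and $w_0\in A_1$ now give \eqref{Muck} with $\Theta_1$.

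Test \eqref{family} with $\varepsilon=2^{-i}$, $a_j=1$, and the two families of intervals in $J_i$. The $p$-th power of the left-hand side is at least $m_i=\int v_i\,dx=4^{-i(1-\alpha)}$. Since $|F^i|=2^{1-i}$, the weak type estimate gives $\int_{3J_i}\cM\chi_{F^i}\,dx\le Ni2^{-i}$. Outside $3J_i$ we have $\cM\chi_{F^i}\le Ni2^{-i}(1+|x|)^{-1}$, and $(1+|x|)^{-p}w$ is integrable. Hence
$$
\int(\cM\chi_{F^i})^pw\,dx\le m_i+N(i2^{-i})^p.
$$
Because $2(1-\alpha)<p$, this is at most $2m_i$ for large $i$. Thus $S(2^{-i})\ge2^{-1/p}$.
\end{proof}

\begin{proof}[Proof of (ii)]
We use weights with gaps, in the spirit of \cite{KM}. Fix $a>1$ and a locally finite family of intervals $J\subset\bR$, called gaps, whose triples are disjoint. In each gap choose finitely many disjoint intervals of a common length $e_J$, called spikes. Let $v=1$ outside the gaps, $v=(e_J/|J|)^{a-1}$ on the spikes in $J$, and $v=0$ elsewhere. Then $v\le1$, and for every interval $I$,
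\begin{equation}\label{sup}
|I|\operatorname*{ess\,sup}_Iv\le N\sup_{\tau\ge1}\tau^{-a}\int_{\tau I}v\,dx .
\end{equation}
Indeed, if $I$ is not contained in a gap, then $\int_{3I}v\,dx\ge|I|/2$. If $I\subset J$ meets a spike, take $\tau=3$ when $|I|\le e_J$, and $\tau=5|J|/|I|$ otherwise.

If $q<p$, let $w_1=1$, $w_2=v$, and $a=q(2-1/p)$. If $q>p$, let $w_1=v$, $w_2=1$, and $a=p(2-1/q)$. In both cases \eqref{ball} follows from \eqref{sup}, H\"older's inequality, and $\cM\chi_B\ge\tau^{-2}\chi_{\tau B}$.

For each $\varepsilon=1/2,1/3,\ldots$ we now prescribe finitely many gaps and $n$ squares $B_j$, where $n=n(\varepsilon)$ is large. The gaps for each new $\varepsilon$ are placed far to the right of the earlier ones. We place the centers of the squares so far apart in the $x'$ direction that
\begin{equation}\label{apart}
\Big\|\cM\Big(\sum_ja_j\chi_{2B_j}\Big)\Big\|_{p,q,w}\le2\|G\|_{p,q,w},\qquad G^p=\sum_j(a_j\cM\chi_{2B_j})^p .
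\end{equation}
To see that this is possible, cut off each $\cM\chi_{2B_j}$ at distance $D$ from its center in $x'$. The remainders tend to zero in the unweighted mixed norm as $D\to\infty$, and $w\le1$. The main parts have disjoint supports once the centers are $2D$ apart. Finally, $\|G\|_{p,q,w}$ is bounded below independently of these positions.

\emph{Case $q<p$.} Take one gap $J$ of length $1$, and let $\ell=1/(8n)$. In the middle half of $J$ choose points $z_1,\ldots,z_n$ with spacing $4\ell$, and center at them spikes of length $e=\varepsilon\ell$. Let $B_j$ be a square of side $\ell$ whose center has second coordinate $z_j$. Let $E_j$ be the part of $B_j$ over the spike, and let $a_j=1$. Then $\|\sum_j\chi_{E_j}\|_{p,q,w}^q=\ell^{q/p}ne^a$, while
$$
\int G^p\,dx'\le N\ell\sum_j(1+|x''-z_j|/\ell)^{1-2p}.
$$
The sum is at most $N$ in $J$, and at most $Nn\ell^{2p-1}(1+|x''-z_1|)^{1-2p}$ outside $J$. Since $(2p-1)q/p=a>1$,
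$$
\|G\|_{p,q,w}^q\le N\ell^{q/p}\big(ne^a+n^{q/p}\ell^a\big)=N\ell^{q/p}ne^a\big(1+n^{q/p-1}\varepsilon^{-a}\big).
$$
For large $n$ this gives $S(\varepsilon)\ge1/N$.

\emph{Case $q>p$.} Take $n$ gaps of lengths $R_j=2^{j+2}$, $j=1,\ldots,n$. The $j$-th gap has center $z_j$ and one central spike of length $\varepsilon$. Let $B_j$ be the unit square centered at $(z_j,0)$, let $E_j$ be its part over the spike, and let $a_j^p=\varepsilon^{-a}R_j^{a-1}$. Then $\|\sum_ja_j\chi_{E_j}\|_{p,q,w}^q=n^{q/p}$. Writing $y=|x''|$, we have
$$
\int G^pv\,dx'\le Nn(1+y)^{-2p}+N\varepsilon^{-a}\sum_jR_j^{a-1}(R_j+y)^{1-2p}.
$$
Here $a-1=2p-1-p/q$. So the last sum is at most $N(1+y)^{-p/q}$ for $y\le R_n$, and at most $NR_n^{a-1}y^{1-2p}$ for $y>R_n$. Hence
$$
\|G\|_{p,q,w}^q\le N\big(n^{q/p}+\varepsilon^{-aq/p}n\big).
$$
Again $S(\varepsilon)\ge1/N$ for large $n$. The theorem is proved.
\end{proof}

\section{Singular integrals: proof of Corollary \ref{corCF}}\label{sec6}

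In $\bR^d$ we may take for the systems $\cD^i$ the usual shifted dyadic grids, including the standard one. Let $K=1+[w]_{C_s}$, $\vartheta=p/s$, and $F=(T^*f)^\vartheta$, and assume that $\|\cM f\|_{p,w}<\infty$. We use two classical facts.

The first is that $F^\#\le N(\cM f)^\vartheta$. It follows from the kernel estimates, the weak type $(1,1)$ bound for $T^*$, and Kolmogorov's inequality; cf.\ \cite{AP}. Since $F$ tends to zero at infinity, Theorem \ref{thm1} gives
\begin{equation}\label{rough}
\|T^*f\|_{p,w}^p\le\|\cM F\|_{s,w}^s\le NK^s\|\cM f\|_{p,w}^p<\infty .
\end{equation}

For $k\in\bZ$, let $P_{k,j}$ be dyadic Whitney cubes of the open set $\Omega_k=\{T^*f>2^k\}$, chosen so that $\sum_j\chi_{2B_{P_{k,j}}}\le N\chi_{\Omega_k}$. The second fact is Buckley's good-$\lambda$ inequality \cite{Bu} (see also \cite[Section 5]{Ca}):
$$
|\{x\in P_{k,j}:T^*f>2^{k+1},\ \cM f\le\gamma2^k\}|\le Ne^{-1/(N\gamma)}|P_{k,j}|,\qquad\gamma>0.
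$$
Take $1/\gamma$ to be a large multiple of $t\ge1$, apply Lemma \ref{lemw} with exponent $s$, multiply by $2^{kp}$, and sum. We obtain
$$
\|T^*f\|_{p,w}^p\le Nt^p\|\cM f\|_{p,w}^p+\frac{NK}t\|T^*f\|_{p,w}^p+Ne^{-t}\sum_{k,j}2^{kp}\Theta_s(P_{k,j}).
$$
Since $\sum_{k,j}2^{k\vartheta}\chi_{P_{k,j}}\le NF$, Proposition \ref{prop} and \eqref{rough} bound the last sum by
$$
NK^s\|\cM F\|_{s,w}^s\le NK^{2s}\|\cM f\|_{p,w}^p.
$$
It remains to take for $t$ a large multiple of $K$. The corollary is proved.

\begin{thebibliography}{99}

\bibitem{AP} J. \'Alvarez and C. P\'erez, Estimates with $A_\infty$ weights for various singular integral operators, \emph{Boll. Un. Mat. Ital. A (7)} 8 (1994), 123--133.

\bibitem{Bu} S. M. Buckley, Estimates for operator norms on weighted spaces and reverse Jensen inequalities, \emph{Trans. Amer. Math. Soc.} 340 (1993), 253--272.

\bibitem{Ca} J. Canto, Sharp reverse H\"older inequality for $C_p$ weights and applications, arXiv:1811.05209.

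\bibitem{CLRT} J. Canto, K. Li, L. Roncal, and O. Tapiola, $C_p$ estimates for rough homogeneous singular integrals and sparse forms, arXiv:1909.08344.

\bibitem{CP} J. Canto and C. P\'erez, Extensions of the John--Nirenberg theorem and applications, arXiv:1910.12957.

\bibitem{CLPR} M. E. Cejas, K. Li, C. P\'erez, and I. P. Rivera-R\'ios, Vector-valued operators, optimal weighted estimates and the $C_p$ condition, \emph{Sci. China Math.} 63 (2020), 1339--1368.

\bibitem{CR} R. R. Coifman and R. Rochberg, Another characterization of BMO, \emph{Proc. Amer. Math. Soc.} 79 (1980), 249--254.

\bibitem{CMP} D. Cruz-Uribe, J. M. Martell, and C. P\'erez, Extrapolation from $A_\infty$ weights and applications, \emph{J. Funct. Anal.} 213 (2004), 412--439.

\bibitem{DK} H. Dong and D. Kim, On $L_p$-estimates for elliptic and parabolic equations with $A_p$ weights, \emph{Trans. Amer. Math. Soc.} 370 (2018), 5081--5130.

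\bibitem{HK} T. Hyt\"onen and A. Kairema, Systems of dyadic cubes in a doubling metric space, \emph{Colloq. Math.} 126 (2012), 1--33.

\bibitem{HNVW} T. Hyt\"onen, J. van Neerven, M. Veraar, and L. Weis, \emph{Analysis in Banach Spaces, Vol. I}, Springer, 2016.

\bibitem{KM} L. Kahanp\"a\"a and L. Mejlbro, Some new results on the Muckenhoupt conjecture concerning weighted norm inequalities connecting the Hilbert transform with the maximal function, \emph{Proceedings of the Second Finnish--Polish Summer School in Complex Analysis} (Jyv\"askyl\"a, 1983).

\bibitem{Le1} A. K. Lerner, Some remarks on the Fefferman--Stein inequality, \emph{J. Anal. Math.} 112 (2010), 329--349.

\bibitem{Le2} A. K. Lerner, A characterization of the weighted weak type Coifman--Fefferman and Fefferman--Stein inequalities, arXiv:1910.07245.

\bibitem{LO} A. K. Lerner and S. Ombrosi, The $C_p$ conjecture of Muckenhoupt, arXiv:2610.34099.

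\bibitem{MS} R. A. Mac\'ias and C. Segovia, Lipschitz functions on spaces of homogeneous type, \emph{Adv. Math.} 33 (1979), 257--270.

\bibitem{Mu} B. Muckenhoupt, Norm inequalities relating the Hilbert transform to the Hardy--Littlewood maximal function, \emph{Functional Analysis and Approximation} (Oberwolfach, 1980), Birkh\"auser, 1981, 219--231.

\bibitem{Sa} E. T. Sawyer, Norm inequalities relating singular integrals and the maximal function, \emph{Studia Math.} 75 (1983), 253--263.

\bibitem{Ya} K. Yabuta, Sharp maximal function and $C_p$ condition, \emph{Arch. Math.} 55 (1990), 151--155.

\end{thebibliography}

\end{document}
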